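\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Wyner--Ziv Coding of Symmetric Binary Sources with Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider lossy source coding with side information at the decoder, where the two terminals may exchange any number of messages and the cost is the total rate in both directions. We prove that for the doubly symmetric binary source with Hamming distortion, interaction does not lower the Wyner--Ziv rate at any crossover probability or distortion level. We then show that this source is exceptional. For a uniform bit observed through a symmetric channel with finitely many outputs, interaction is useless at all distortions if and only if all outputs that do not reveal the bit are equally reliable. For every other such channel, one feedback message strictly lowers the sum rate on an interval of distortions. This answers Kaspi's question on the value of interaction for the whole class of symmetric binary sources with Hamming distortion.
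\end{abstract}

\begin{IEEEkeywords}
Wyner--Ziv coding, two-way source coding, feedback, causal conditioning, doubly symmetric binary source, Hamming distortion.
\end{IEEEkeywords}

\section{Introduction}

Wyner and Ziv \cite{WZ} determined the rate needed to describe a source $X$ to a decoder that observes a correlated source $Y$. Their worked example is the doubly symmetric binary source (DSBS), in which $X$ is a uniform bit and $Y$ is the output of a binary symmetric channel (BSC) with crossover probability $p$. Under Hamming distortion, the rate $R_{WZ}(D)$ is the lower convex envelope of the point $(p,0)$ and the curve
\begin{equation}\label{e_r}
r(D)=h(D*p)-h(D),\qquad 0\le D\le p,
\end{equation}
where $h$ is the binary entropy and $*$ is binary convolution. An encoder that also knew $Y$ would need only $h(p)-h(D)$, which is strictly less for $0<D<p$. The encoder would therefore profit from hearing the decoder. The question is whether it can profit by more than the decoder's messages cost.

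In 1985 Kaspi \cite{Kaspi} characterized the rates achievable with any fixed number of alternating messages, and left open whether extra messages ever lower the sum rate. They do not in the lossless case \cite{SW} or in the quadratic Gaussian case \cite{Wyner78}, because there the encoder loses nothing by not knowing $Y$. This reasoning is not available for the DSBS.

Ma and Ishwar \cite{MI10,MI13} showed that interaction can help. Their source is the DSBS itself, but their distortion is the erasure distortion, which assigns infinite cost to a wrong guess. For small $p$, two messages beat one by an arbitrarily large factor. A large finite cost suffices for a gain \cite{Ishwar14}. They also characterized the limit of infinitely many messages as an extremal functional of the source distribution that is concave in each marginal \cite{MI13}. A related characterization was used in \cite{BGPW} to compute the information complexity of the AND function. To our knowledge these results have left Hamming distortion undecided in both directions. It was not known whether interaction improves on the original example of Wyner and Ziv, and we know of no earlier example of a gain under Hamming distortion.

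The corresponding question for secret key generation from a DSBS was studied by Liu, Cuff and Verd\'u \cite{LCV}. They conjectured that one message is optimal, and proposed to certify this by bounding the relevant functional with a function that is affine in the source distribution. Our converse uses a certificate of that type, applied to the functional of Ma and Ishwar.

In this paper we show that no number of messages improves on $R_{WZ}(D)$ for the DSBS. Causal conditioning splits the law of the transcript into one factor for each terminal. As a result, every posterior of a source pair lies in a two-parameter family, whatever the number of messages. On this family we prove an affine bound that is tight at the posteriors used by Wyner and Ziv. We also show that the conclusion is fragile. If the side information passes through one of two BSCs with distinct nonzero crossover probabilities, and the decoder knows which, then two messages beat one, however close the two probabilities are.

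Section~\ref{s_model} describes the model, and Section~\ref{s_main} lists the results. Section~\ref{s_prop} reduces an arbitrary code to a single-letter problem and collects the entropy estimates that we need. Section~\ref{s_conv} proves the converse for the DSBS, and Section~\ref{s_ext} extends it to two neighboring classes of sources. Section~\ref{s_gain} shows that interaction helps for all remaining symmetric channels. Section~\ref{s_concl} concludes.

\section{Source Models and Preliminaries}\label{s_model}

Logarithms are natural and all alphabets are finite. We write $x^i=(x_1,\dots,x_i)$, $x_i^j=(x_i,\dots,x_j)$, $\bar q=1-q$, $q*p=q\bar p+\bar qp$, and
\[
L(q)=h'(q)=\log(\bar q/q).
\]
The function $r$ of (\ref{e_r}) is defined by the same formula on all of $[0,1]$.

The pairs $(X_i,Y_i)$, $1\le i\le n$, are independent copies of $(X,Y)$, where $X$ is binary. The encoder observes $X^n$ and the decoder observes $Y^n$. A code has $k$ rounds. In round $j$ the decoder sends a message $B_j$, and then the encoder sends a message $A_j$. Messages may be null and may be randomized, so the terminals are described by kernels $P(b_j|b^{j-1},a^{j-1},y^n)$ and $P(a_j|a^{j-1},b^j,x^n)$. In the causal conditioning notation of \cite{Massey,Kramer}, we set
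\begin{equation}
P(b^k\|a^{k-1},y^n)=\prod_{j=1}^kP(b_j|b^{j-1},a^{j-1},y^n),\qquad
P(a^k\|b^k,x^n)=\prod_{j=1}^kP(a_j|a^{j-1},b^j,x^n).
\end{equation}
The transcript is $T=(A^k,B^k)$. The decoder forms $\hat X^n$ from $(T,Y^n)$. The distortion of the code is $\frac1n\sum_i\Pr(\hat X_i\ne X_i)$. Its sum rate is $1/n$ times the sum of the logarithms of the sizes of all message sets, and is at least $H(T)/n$.

Let $R_\infty(D)$ be the least $R$ such that, for every $\epsilon>0$, some code has sum rate at most $R+\epsilon$ and distortion at most $D+\epsilon$. The number of rounds is unrestricted and may grow with $n$. We define $R_2(D)$ in the same way with $k=1$, and $R_1(D)$ with $k=1$ and $B_1$ null. Thus $R_\infty\le R_2\le R_1$, and all three functions are convex by time sharing.

For a distribution $P$ of $(X,Y)$, let
\begin{equation}
\Phi(P)=H_P(X|Y)+H_P(Y|X),\qquad e(P)=\sum_y\min_xP(x,y).
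\end{equation}
The first quantity is the functional used in \cite{MI13}. The second is the least probability of error in guessing $X$ from $Y$. For a random variable $U$, let $\Delta(U)$ be the least probability of error in guessing $X$ from $(U,Y)$, and let
\begin{equation}
C(U)=I(U;X|Y)+I(U;Y|X).
\end{equation}

We use two known results.
\begin{itemize}
\item {\it Wyner and Ziv \cite{WZ}.} $R_1(D)$ is the minimum of $I(U;X|Y)$ over Markov chains $U-X-Y$ with $\Delta(U)\le D$. It is continuous and nonincreasing. For the DSBS with $0<p<1/2$ it equals $R_{WZ}(D)$. This function is $r(D)$ on an interval $[0,d_c]$ and is linear on $[d_c,p]$, where $0<d_c<p$.
\item {\it Kaspi \cite{Kaspi}.} If $V-Y-X$ and $U-(X,V)-Y$ are Markov chains and $D=\Delta(U,V)$, then
\begin{equation}\label{e_kaspi}
R_2(D)\le I(V;Y|X)+I(U;X|Y,V).
\end{equation}
\end{itemize}

\begin{definition}
A {\it symmetric binary source} consists of a uniform bit $X$ and side information $Y=(S,Z)$. The state $S$ is independent of $X$ and equals $s$ with probability $\pi_s>0$. Given $S=s$, the bit $Z$ is the output of a BSC with input $X$ and crossover probability $p_s\in[0,1/2]$.
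\end{definition}

This is the usual representation of a binary-input output-symmetric channel as a mixture of BSCs. A state with $p_s=0$ reveals $X$, and a state with $p_s=1/2$ is an erasure. The DSBS has a single state.

\section{Main Results}\label{s_main}

\begin{itemize}
\item {\bf The DSBS (Theorem~\ref{t_dsbs}):} For every $0<p<1/2$ and $0\le D\le p$,
\begin{equation}
R_\infty(D)=R_{WZ}(D).
\end{equation}
The converse holds at every block length. Each code with distortion at most $D$ has $H(T)\ge nR_{WZ}(D)$.

\item {\bf Biased sources (Corollary~\ref{c_biased}):} If $X$ is a biased bit observed through a BSC, then $R_\infty=R_1$ on an explicit interval of distortions. The interval contains all nontrivial distortions when $\Pr(X=1)\le d_c$.

\item {\bf Gain from one feedback message (Theorem~\ref{t_gain}):} If the nonzero crossover probabilities of a symmetric binary source take at least two values, then $R_2(D)<R_1(D)$ on a nonempty open interval.

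\item {\bf Classification (Theorem~\ref{t_class}):} A symmetric binary source satisfies $R_\infty(D)=R_1(D)$ for all $D$ if and only if its nonzero crossover probabilities are all equal.
\end{itemize}

\section{Properties of Rectangular Variables}\label{s_prop}

By the chain rule for causal conditioning \cite[Lemma 1]{PWG}, applied for fixed $(x^n,y^n)$,
\begin{equation}\label{e_chain}
P(a^k,b^k|x^n,y^n)=P(a^k\|b^k,x^n)\,P(b^k\|a^{k-1},y^n).
\end{equation}
For a fixed transcript, this is a function of $x^n$ times a function of $y^n$. In communication complexity this is called the rectangle property \cite{KN}. Our converse retains only its single-letter form.

\begin{definition}
A random variable $U$ is {\it rectangular} for $(X,Y)$ if $P(u|x,y)=f_u(x)g_u(y)$ for some nonnegative functions $f_u$ and $g_u$.
\end{definition}

\begin{lemma}\label{l_single}
{\it Reduction to one letter.} For every code with distortion $D$, there is a rectangular $U$ with $C(U)\le H(T)/n$ and $\Delta(U)\le D$.
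\end{lemma}

The argument is standard, see \cite{Kaspi,BR}, and is given in Appendix~\ref{a_single}. Let $P^u$ be the law of $(X,Y)$ given $U=u$. Then
\begin{equation}\label{e_avg}
C(U)=\Phi(P_{XY})-\mathbf E\,\Phi(P^U),\qquad \Delta(U)=\mathbf E\,e(P^U),\qquad \mathbf E\,P^U=P_{XY}.
\end{equation}
For rectangular $U$, each $P^u$ is obtained from $P_{XY}$ by rescaling rows and columns. The next lemma describes how $\Phi$ changes under such a rescaling. For $0<q<1$ and a nonzero pair $f=(f_0,f_1)$ of nonnegative numbers, let
\begin{equation}
\Ent_q(f)=\bar qf_0\log\frac{f_0}{F}+qf_1\log\frac{f_1}{F},\qquad F=\bar qf_0+qf_1,
\end{equation}
with $0\log0=0$.

\begin{lemma}\label{l_tilt}
{\it Rescaling.} Let $P^*$ be a positive distribution on $\{0,1\}^2$, and let $P(x,y)=f_xg_yP^*(x,y)$ be a distribution. Put $c(x,y)=-\log P^*(x|y)-\log P^*(y|x)$. Then
\begin{equation}\label{e_tilt}
\Phi(P)=\mathbf E_P\,c(X,Y)-\mathcal D_f-\mathcal D_g,
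\end{equation}
where
\begin{equation}
\mathcal D_f=\sum_yg_yP^*(y)\Ent_{P^*(X=1|y)}(f),\qquad
\mathcal D_g=\sum_xf_xP^*(x)\Ent_{P^*(Y=1|x)}(g).
\end{equation}
Moreover,
\begin{equation}\label{e_bilinear}
\mathbf E_P\left[\frac{(-1)^{X+Y}}{P^*(X,Y)}\right]=(f_0-f_1)(g_0-g_1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Whenever $P(y)>0$, we have $P(x|y)/P^*(x|y)=f_x/\sum_{x'}f_{x'}P^*(x'|y)$. Hence
\[
\mathbf E_P\log\frac{P(X|Y)}{P^*(X|Y)}=\mathcal D_f.
\]
The same computation with the roles exchanged gives $\mathcal D_g$, and (\ref{e_tilt}) follows. The left side of (\ref{e_bilinear}) is $\sum_{x,y}(-1)^{x+y}f_xg_y$.
\end{IEEEproof}

\begin{lemma}\label{l_ent}
{\it Lower bounds on $\Ent$.} For all $q$ and $f$ as above,
\begin{eqnarray}
\Ent_q(f)&\ge&q\bar q\,\big(\sqrt{f_0}-\sqrt{f_1}\big)^2,\label{e_ent1}\\
\Ent_q(f)&\ge&\frac34\,q\bar q\,\frac{(f_0-f_1)^2}{f_0+f_1}.\label{e_ent2}
\end{eqnarray}
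If in addition $q\le qf_1/F\le1/2$, then
\begin{equation}\label{e_ent3}
\Ent_q(f)\ge2q\bar q\,\big(\sqrt{f_0}-\sqrt{f_1}\big)^2.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{a_ent}. The two lemmas are used together. The term $\mathcal D_f$ is at least quadratic in $f_0-f_1$, and $\mathcal D_g$ is at least quadratic in $g_0-g_1$. Their sum therefore dominates a multiple of the product (\ref{e_bilinear}), and the work lies in checking that the multiple is large enough.

\section{Proof of the Converse for the DSBS}\label{s_conv}

Fix $0<p<1/2$. For $0\le\xi\le1$, let $P_\xi$ be the law of the input and output of a BSC$(p)$ whose input equals $1$ with probability $\xi$. The DSBS is $P_{1/2}$. We have
\begin{equation}\label{e_phixi}
\Phi(P_\xi)=2h(p)-r(\xi).
\end{equation}
If $U$ is rectangular for the DSBS, then every $P^u$ belongs to the family $\mathcal P$ of distributions of the form
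\begin{equation}\label{e_family}
P(x,y)=g_yP_\xi(x,y),\qquad 0\le\xi\le1,\quad g_0,g_1\ge0.
\end{equation}
Write $\theta(P)=P(X\ne Y)$. The best guess of $X$ under (\ref{e_family}) depends only on $\xi$ and $Y$, and
\begin{equation}\label{e_regions}
e(P)=\begin{cases}P(X=1),&\xi\le p,\\ \theta(P),&p\le\xi\le\bar p,\\ P(X=0),&\xi\ge\bar p.\end{cases}
\end{equation}

The proof has three steps.
\begin{itemize}
\item {\it An affine bound.} For a slope $\lambda$, we choose a function that is affine in $\theta(P)$ and touches $\Phi-\lambda e$ at the posteriors of the Wyner--Ziv code.
\item {\it Verification.} We show that this function dominates $\Phi-\lambda e$ on each of the three regions in (\ref{e_regions}).
\item {\it Averaging.} Since $\mathbf E\,\theta(P^U)=p$, the bound averages to the Wyner--Ziv value.
\end{itemize}

\subsection{The affine bound}

For $0<t<p$, define
\begin{equation}\label{e_par}
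w=t*p,\qquad \ell=\frac{L(w)}{1-2t},\qquad \lambda=-r'(t)=L(t)-(1-2p)L(w),
\end{equation}
\begin{equation}\label{e_Kmu}
K=2h(p)-r(t)-\lambda t,\qquad \mu=2L(p)-\ell.
\end{equation}

\begin{lemma}\label{l_affine}
Let $0<t<p$, and suppose that $r(t)+\lambda t\le\lambda p$. Then, for every $P\in\mathcal P$,
\begin{equation}\label{e_affine}
\Phi(P)-\lambda e(P)\le K+\mu\big(\theta(P)-p\big).
\end{equation}
\end{lemma}

The next two subsections prove this lemma. Both use the following parametrization. Let $1-2p=\tanh\alpha$ and $1-2w=\tanh\beta$. Since $1-2w=(1-2p)(1-2t)$, we have $0<\beta<\alpha$ and
\begin{equation}\label{e_hyp}
L(p)=2\alpha,\qquad 2\sqrt{p\bar p}=\frac1{\cosh\alpha},\qquad 2\sqrt{w\bar w}=\frac1{\cosh\beta},\qquad
\ell=2\tanh\alpha\,\frac{\beta}{\tanh\beta}.
\end{equation}
The function $\beta/\tanh\beta$ is increasing, so
\begin{equation}\label{e_ell}
0<L(w)\le\ell\le L(p).
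\end{equation}

\subsection{The regions where the decoder ignores its side information}

Complementing both bits preserves $\mathcal P$, $\Phi$, $e$ and $\theta$, and replaces $\xi$ by $\bar\xi$. It is therefore enough to treat $\xi\le p$, where $e(P)=P(X=1)$. We apply Lemma~\ref{l_tilt} with
\[
P^*=P_t,\qquad f_0=\bar\xi/\bar t,\qquad f_1=\xi/t.
\]
Put $N=t\bar tp\bar p$. We first claim that, for all $(x,y)$,
\begin{equation}\label{e_identity}
c(x,y)-\lambda x-K-\mu\big(\mathbf 1\{x\ne y\}-p\big)=-2N\ell\,\frac{(-1)^{x+y}}{P_t(x,y)}.
\end{equation}
The values of $c$ and of the right side are as follows.
\[
\begin{array}{c|c|c}
(x,y)&c(x,y)&\text{right side of (\ref{e_identity})}\\ \hline
(0,0)&-\log\bar t-2\log\bar p+\log\bar w&-2\ell tp\\
(0,1)&-\log\bar t-2\log p+\log w&2\ell t\bar p\\
(1,0)&-\log t-2\log p+\log\bar w&2\ell\bar t\bar p\\
(1,1)&-\log t-2\log\bar p+\log w&-2\ell\bar tp
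\end{array}
\]
Using $L(w)=(1-2t)\ell$, the increments of the left side are
\begin{eqnarray*}
(0,0)\to(0,1):&&2L(p)-L(w)-\mu=2\ell t,\\
(1,1)\to(1,0):&&2L(p)+L(w)-\mu=2\ell\bar t,\\
(0,0)\to(1,1):&&L(t)-L(w)-\lambda=-2\ell p(1-2t).
\end{eqnarray*}
These equal the increments of the right side. Both sides have mean zero under $P_t$, by (\ref{e_phixi}) and (\ref{e_Kmu}). This proves (\ref{e_identity}).

Taking expectations under $P$ and using Lemma~\ref{l_tilt}, we obtain
\begin{equation}\label{e_gap}
\Phi(P)-\lambda e(P)-K-\mu\big(\theta(P)-p\big)=-2N\ell\,(f_0-f_1)(g_0-g_1)-\mathcal D_f-\mathcal D_g.
\end{equation}
The right side is nonpositive if $(f_0-f_1)(g_0-g_1)\ge0$. Two cases remain:
\[
\text{(A)}\ \ t<\xi\le p\ \text{ and }\ g_0>g_1,\qquad\qquad \text{(B)}\ \ \xi<t\ \text{ and }\ g_0<g_1.
\]
In both cases, (\ref{e_ent1}) and $\bar tf_0+tf_1=1$ give
\begin{equation}\label{e_Dg}
\mathcal D_g\ge p\bar p\,\big(\sqrt{g_0}-\sqrt{g_1}\big)^2.
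\end{equation}
To bound $\mathcal D_f$, put $q_y=P_t(X=1|Y=y)$. Then $P_t(y)q_y\bar q_y=N/P_t(y)$, which equals $N/\bar w$ for $y=0$ and $N/w$ for $y=1$. In case (A),
\begin{equation}
\mathcal D_f\stackrel{(a)}{\ge}2N\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\Big(\frac{g_0}{\bar w}+\frac{g_1}{w}\Big)
\stackrel{(b)}{\ge}2N\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\big(\sqrt{g_0}+\sqrt{g_1}\big)^2.
\end{equation}
Inequality (a) is (\ref{e_ent3}). Its hypothesis holds because, for $q=q_y$, the number $qf_1/F$ is $P_\xi(X=1|Y=y)$, which lies in $[q_y,1/2]$ when $t<\xi\le p$. Inequality (b) is the Cauchy--Schwarz inequality. In case (B),
\begin{eqnarray}
\mathcal D_f&\stackrel{(c)}{\ge}&N\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\Big(\frac{g_0}{\bar w}+\frac{g_1}{w}\Big)
\ \stackrel{(d)}{\ge}\ N\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\,\frac{g_0+g_1}{2w\bar w}\nonumber\\
&\ge&N\cosh^2\!\beta\,\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\big(\sqrt{g_0}+\sqrt{g_1}\big)^2.
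\end{eqnarray}
Inequality (c) is (\ref{e_ent1}). Inequality (d) holds because the larger number $g_1$ multiplies the larger coefficient $1/w$.

Set $\gamma=\sqrt2$ in case (A) and $\gamma=\cosh\beta$ in case (B). Combining these bounds with (\ref{e_Dg}),
\begin{eqnarray}
\mathcal D_f+\mathcal D_g&\ge&2\sqrt{\mathcal D_f\mathcal D_g}
\ \ge\ 2\gamma\,p\bar p\sqrt{t\bar t}\;\big|\sqrt{f_0}-\sqrt{f_1}\big|\,|g_0-g_1|\nonumber\\
&\stackrel{(e)}{=}&\frac{2N\gamma}{\sqrt{t\bar\xi}+\sqrt{\bar t\xi}}\,|f_0-f_1|\,|g_0-g_1|\nonumber\\
&\stackrel{(f)}{\ge}&2N\gamma\cosh\alpha\;|f_0-f_1|\,|g_0-g_1|.\label{e_sum}
\end{eqnarray}
Equality (e) uses $\sqrt{t\bar t}\,(\sqrt{f_0}+\sqrt{f_1})=\sqrt{t\bar\xi}+\sqrt{\bar t\xi}$. The latter equals $\sin(\arcsin\sqrt t+\arcsin\sqrt\xi)$, which is at most $2\sqrt{p\bar p}$ because $t,\xi\le p<1/2$. This gives (f).

By (\ref{e_gap}) and (\ref{e_sum}), it remains to check that $\ell\le\gamma\cosh\alpha$. In case (A), (\ref{e_ell}) gives
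\[
\ell\le2\alpha\le\sqrt2\,(1+\alpha^2/2)\le\sqrt2\cosh\alpha.
\]
In case (B), (\ref{e_hyp}) gives
\[
\frac{\ell}{\cosh\beta}=2\tanh\alpha\,\frac{\beta}{\sinh\beta}\le\frac{2\sinh\alpha}{\cosh\alpha}\le\frac{1+\sinh^2\alpha}{\cosh\alpha}=\cosh\alpha.
\]
This proves (\ref{e_affine}) for $\xi\le p$, and hence also for $\xi\ge\bar p$.

\subsection{The region where the decoder follows its side information}

Now let $p\le\xi\le\bar p$, so that $e(P)=\theta(P)$, and abbreviate this number to $\theta$. We apply Lemma~\ref{l_tilt} with $P^*=P_{1/2}$ and $f=(2\bar\xi,2\xi)$. In this case
\[
\mathbf E_P\,c(X,Y)=2h(p)+2L(p)(\theta-p),
\]
and (\ref{e_bilinear}) reads
\[
(f_0-f_1)(g_0-g_1)=\frac{2(1-\theta)}{\bar p}-\frac{2\theta}{p}=-\frac{2(\theta-p)}{p\bar p}.
\]
By (\ref{e_ent2}),
\begin{eqnarray}
\mathcal D_f+\mathcal D_g&\ge&\frac38\,p\bar p\left[(f_0-f_1)^2\,\frac{g_0+g_1}{f_0+f_1}+(g_0-g_1)^2\,\frac{f_0+f_1}{g_0+g_1}\right]\nonumber\\
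&\ge&\frac34\,p\bar p\,|f_0-f_1|\,|g_0-g_1|\ =\ \frac32\,|\theta-p|.
\end{eqnarray}
Let $\Gamma=\lambda p-r(t)-\lambda t$, which is nonnegative by hypothesis. Substituting (\ref{e_Kmu}), we find
\begin{equation}\label{e_mid}
\Phi(P)-\lambda\theta-K-\mu(\theta-p)\le-\Gamma-(\lambda-\ell)(\theta-p)-\frac32\,|\theta-p|.
\end{equation}
From $h(q)=-\log\bar q+qL(q)$ and $w=p+(1-2p)t$, we get
\begin{equation}\label{e_Gamma}
\Gamma=p\big(\lambda-L(w)\big)-\log\frac{\bar t}{\bar w}.
\end{equation}
Also $\bar t\bar p\le\bar w\le\bar t$, so
\begin{equation}\label{e_log}
0\le\log\frac{\bar t}{\bar w}\le-\log\bar p\le(2\log2)\,p<\frac32\,p.
\end{equation}

Suppose first that $\theta\ge p$. Since $\Gamma\ge0$, (\ref{e_Gamma}) and (\ref{e_log}) give $\lambda\ge L(w)$. With (\ref{e_ell}), this yields
\[
\lambda-\ell\ge L(w)-\ell=-2t\ell\ge-2p\log\frac1p>-\frac32.
\]
Hence the right side of (\ref{e_mid}) is nonpositive.

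On $0\le\theta\le p$, the right side of (\ref{e_mid}) is affine in $\theta$. At $\theta=p$ it equals $-\Gamma\le0$. At $\theta=0$ it equals
\[
p\big(L(w)-\ell\big)+\log\frac{\bar t}{\bar w}-\frac32\,p,
\]
which is negative by (\ref{e_ell}) and (\ref{e_log}). This completes the proof of Lemma~\ref{l_affine}.

\subsection{Averaging}

For $\lambda\ge0$, let
\begin{equation}\label{e_Lambda}
\Lambda_p(\lambda)=\min\Big\{\lambda p,\ \min_{0\le t\le p}\big[r(t)+\lambda t\big]\Big\}.
\end{equation}
By the definition of the lower convex envelope,
\begin{equation}\label{e_dual}
R_{WZ}(D)=\sup_{\lambda\ge0}\big[\Lambda_p(\lambda)-\lambda D\big],\qquad0\le D\le p.
\end{equation}

\begin{theorem}\label{t_dsbs}
For the DSBS with $0<p<1/2$, every rectangular $U$ satisfies
\begin{equation}\label{e_main}
C(U)+\lambda\Delta(U)\ge\Lambda_p(\lambda)\qquad\text{for all }\lambda\ge0.
\end{equation}
Consequently, for $0\le D\le p$, every code with distortion at most $D$ has $H(T)\ge nR_{WZ}(D)$, and $R_\infty(D)=R_{WZ}(D)$.
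\end{theorem}
\begin{IEEEproof}
Since $r$ is continuous and positive on $[0,p]$, the minimum
\[
\lambda^*=\min_{0\le t<p}\frac{r(t)}{p-t}
\]
is attained and is positive.

Let $\lambda\ge\lambda^*$, and let $t$ minimize $r(t)+\lambda t$ on $[0,p]$. Then $\Lambda_p(\lambda)=r(t)+\lambda t\le\lambda p$. We have $t\ne p$ because $r(p)>0$, and $t\ne0$ because $r'(0+)=-\infty$. Thus $\lambda=-r'(t)$, and Lemma~\ref{l_affine} applies. Therefore
\begin{eqnarray}
C(U)+\lambda\Delta(U)&\stackrel{(a)}{=}&2h(p)-\mathbf E\big[\Phi(P^U)-\lambda e(P^U)\big]\nonumber\\
&\stackrel{(b)}{\ge}&2h(p)-K-\mu\big(\mathbf E\,\theta(P^U)-p\big)\ \stackrel{(c)}{=}\ \Lambda_p(\lambda).\label{e_average}
\end{eqnarray}
Equality (a) is (\ref{e_avg}), inequality (b) is (\ref{e_affine}), and equality (c) uses $\mathbf E\,\theta(P^U)=p$.

For $\lambda<\lambda^*$ we have $\Lambda_p(\lambda)=\lambda p$. Since $C(U)\ge0$,
\[
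C(U)+\lambda\Delta(U)\ge\frac{\lambda}{\lambda^*}\big[C(U)+\lambda^*\Delta(U)\big]\ge\lambda p.
\]
This proves (\ref{e_main}). Lemma~\ref{l_single} and (\ref{e_dual}) now give the bound on $H(T)$. By continuity of $R_{WZ}$ it follows that $R_\infty\ge R_{WZ}$, and one message achieves equality.
\end{IEEEproof}

\section{Biased Sources and Revealed Samples}\label{s_ext}

Lemma~\ref{l_affine} holds on all of $\mathcal P$, so it also applies when the source is $P_\zeta$ with $\zeta\ne1/2$.

\begin{corollary}\label{c_biased}
Let $(X,Y)\sim P_\zeta$, where $0<p<1/2$ and $0<\zeta\le1/2$. Define
\[
D_\zeta=\begin{cases}\zeta,&\zeta\le d_c,\\[2pt] d_c+(p-d_c)\dfrac{\zeta-d_c}{1/2-d_c},&\zeta>d_c.\end{cases}
\]
Then $R_\infty(D)=R_1(D)=R_{WZ}(D)-r(\zeta)$ for $0\le D\le D_\zeta$.
\end{corollary}
\begin{IEEEproof}
The posteriors of a rectangular $U$ again lie in $\mathcal P$, and $\mathbf E\,\theta(P^U)=p$. Repeating (\ref{e_average}) with $\Phi(P_\zeta)=2h(p)-r(\zeta)$ gives $C(U)+\lambda\Delta(U)\ge\Lambda_p(\lambda)-r(\zeta)$ for $\lambda\ge\lambda^*$. Slopes below $\lambda^*$ do not affect the supremum in (\ref{e_dual}). Hence $R_\infty(D)\ge R_{WZ}(D)-r(\zeta)$.

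For achievability, any finitely supported law of $\xi\in[0,1]$ with mean $\zeta$ is the law of $\Pr(X=1|U)$ for some chain $U-X-Y$. This chain has $I(U;X|Y)=\mathbf E\,r(\xi)-r(\zeta)$ and $\Delta(U)=\mathbf E\min\{\xi,\bar\xi,p\}$. For $D\le\min\{d_c,\zeta\}$, take $\xi\in\{D,1-D\}$. If $\zeta>d_c$, the choice $\xi\in\{d_c,1/2\}$ attains the bound at $D_\zeta$, and time sharing covers $[d_c,D_\zeta]$.
\end{IEEEproof}

The next corollary allows some of the samples to be revealed to the decoder.

\begin{corollary}\label{c_revealed}
If the nonzero crossover probabilities of a symmetric binary source are all equal, then $R_\infty=R_1$.
\end{corollary}
\begin{IEEEproof}
If every $p_s$ is zero, both functions vanish. Otherwise let $p$ be the common nonzero value, and let $\pi_+=\Pr(p_S=p)$. Inequality (\ref{e_main}) also holds for $p=1/2$, since Fano's inequality then gives $C(U)\ge\log2-h(\Delta(U))=r(\Delta(U))$.

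Let $U$ be rectangular for $(X,Y)$. Given $S=s$, it is rectangular for $(X,Z)$, which is a DSBS with parameter $p_s$. Denote the corresponding values of $C$ and $\Delta$ by $C_s$ and $\Delta_s$. Since $I(U;Y|X)\ge I(U;Z|X,S)$,
\[
C(U)+\lambda\Delta(U)\ge\sum_s\pi_s(C_s+\lambda\Delta_s)\ge\pi_+\Lambda_p(\lambda).
\]
One message attains this value. The output of a BSC$(t)$ with input $X$ and $t\le p$ gives rate $\pi_+r(t)$ and distortion $\pi_+t$, while a constant gives rate $0$ and distortion $\pi_+p$. By Lemma~\ref{l_single}, every code therefore lies on or above every supporting line of $R_1$.
\end{IEEEproof}

\section{Side Information with Several Reliabilities}\label{s_gain}

Ma and Ishwar \cite{MI10} observed that a second message helps when the one-message value fails to be concave in the law of $Y$. We locate such a failure on a straight segment of $R_1$. On that segment several forward descriptions tie on average, but they need not tie for each value of $Y$. A weak feedback signal that breaks the tie yields a gain that is linear in its strength, at a cost that is quadratic.

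Consider a symmetric binary source with channel $W(y|x)$ from $X$ to $Y$. For $\lambda\ge0$ and $0\le\xi\le1$, define
\begin{equation}\label{e_psi}
\psi_y(\xi)=\big(\bar\xi W(y|0)+\xi W(y|1)\big)\,G\!\left(\frac{\xi W(y|1)}{\bar\xi W(y|0)+\xi W(y|1)}\right),\qquad
G(q)=h(q)-\lambda\min\{q,\bar q\},
\end{equation}
with $\psi_y(\xi)=0$ when the first factor vanishes. Let $\psi=\sum_y\psi_y$. Then $\psi(\xi)=\psi(\bar\xi)$, and for $\xi\le1/2$,
\begin{equation}\label{e_psisum}
\psi_{(s,0)}(\xi)+\psi_{(s,1)}(\xi)=\pi_s\big[h(\xi)+h(p_s)-h(\xi*p_s)-\lambda\min\{\xi,p_s\}\big].
\end{equation}
If $U-X-Y$ is a Markov chain and $\xi=\Pr(X=1|U)$, then $H(X|Y,U)-\lambda\Delta(U)=\mathbf E\,\psi(\xi)$. Any pair $\xi,\bar\xi$ with equal weights is feasible. Hence
\begin{equation}\label{e_oneway}
\min_D\big[R_1(D)+\lambda D\big]=H(X|Y)-\max_\xi\psi(\xi).
\end{equation}
For a maximizer $\xi\le1/2$ of $\psi$, the minimum is attained at $D(\xi)=\sum_s\pi_s\min\{\xi,p_s\}$.

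\begin{lemma}\label{l_tie}
{\it Breaking a tie.} Let $\mathcal C$ be a finite set of maximizers of $\psi$ that is symmetric about $1/2$. Suppose that, for some output $y_0$, the restriction of $\psi_{y_0}$ to $\mathcal C$ is not affine. Then there is a $D'$ such that
\[
R_2(D')+\lambda D'<\min_D\big[R_1(D)+\lambda D\big].
\]
\end{lemma}
\begin{IEEEproof}
Since $\psi_{y_0}$ is not affine on $\mathcal C$, there is a function $\nu$ on $\mathcal C$ with
\[
\sum_\xi\nu(\xi)=0,\qquad\sum_\xi\nu(\xi)\,\xi=0,\qquad\sigma=\sum_\xi\nu(\xi)\psi_{y_0}(\xi)>0.
\]
Let $\omega$ be uniform on $\mathcal C$. After scaling $\nu$, both $\omega_+=\omega+\nu$ and $\omega_-=\omega-\nu$ are distributions with mean $1/2$.

For $0<\eta<1$, define $V\in\{+,-\}$ and $U\in\mathcal C$ by
\[
P(V=\pm|x,y)=\frac{1\pm\eta\,\mathbf 1\{y=y_0\}}{2},\qquad
P(U=\xi|x,y,v)=\begin{cases}2\xi\,\omega_v(\xi),&x=1,\\ 2\bar\xi\,\omega_v(\xi),&x=0.\end{cases}
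\]
These variables satisfy the Markov conditions of (\ref{e_kaspi}). With $D'=\Delta(U,V)$,
\begin{equation}
H(X|Y,U,V)-\lambda D'=\sum_{y,v,\xi}P(v|y)\,\omega_v(\xi)\,\psi_y(\xi)=\max\psi+\eta\sigma,
\end{equation}
because $\sum_vP(v|y)\,\omega_v=\omega+\eta\,\mathbf 1\{y=y_0\}\,\nu$. Moreover, $H(X|Y,V)=H(X|Y)$ and
\[
I(V;Y|X)\le\log2-h\Big(\frac{1+\eta}2\Big)\le\eta^2.
\]
Thus (\ref{e_kaspi}) gives
\[
R_2(D')+\lambda D'\le H(X|Y)-\max\psi-\eta\sigma+\eta^2.
\]
Taking $\eta<\sigma$ and comparing with (\ref{e_oneway}) proves the lemma.
\end{IEEEproof}

\begin{theorem}\label{t_gain}
If the nonzero crossover probabilities of a symmetric binary source take at least two values, then $R_2(D)<R_1(D)$ for all $D$ in a nonempty open interval.
\end{theorem}
\begin{IEEEproof}
At least one $p_s$ lies in $(0,1/2)$. Let $p$ be the largest such value.

We first produce a tie. At $\lambda=0$, the function $\psi$ is strictly increasing on $[0,1/2]$, so its maximum on $[p,1/2]$ exceeds its maximum on $[0,p]$. As $\lambda\to\infty$, the former tends to $-\infty$, while the latter is at least $\psi(0)=0$. By continuity the two maxima agree at some $\lambda>0$, which we now fix. By (\ref{e_psisum}), the derivative of $\psi$ jumps upward at $p$, so $p$ is not a maximizer. Hence $\psi$ has global maximizers $\xi_1$ and $\xi_2$ with
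\[
0\le\xi_1<p<\xi_2\le1/2.
\]
Let $\mathcal C=\{\xi_1,\xi_2,\bar\xi_2,\bar\xi_1\}$. We claim that some $\psi_y$ is not affine on $\mathcal C$.

Suppose first that $\xi_2<1/2$. Take $y=(s,0)$ with $p_s=p$. The argument of $G$ in (\ref{e_psi}) is then $q(\xi)=\xi p/(\xi p+\bar\xi\bar p)$. Every affine function of $\xi$ is a linear combination of $\xi p$ and $\bar\xi\bar p$. So if $\psi_y$ were affine on $\mathcal C$, the points $\big(q(\xi),G(q(\xi))\big)$, $\xi\in\mathcal C$, would be collinear. But $\xi_1$, $\xi_2$ and $\bar\xi_2$ are distinct and smaller than $\bar p$, so they give three distinct values of $q$ in $[0,1/2)$. Since $G$ is strictly concave on that interval, this is impossible.

Suppose now that $\xi_2=1/2$. Then no $p_s$ equals $1/2$, since such a state would make the derivative of $\psi$ jump upward at $1/2$. Thus the $p_s$ take at least two values in $(0,1/2)$. If every $\psi_y$ were affine on $\mathcal C$, the symmetric function $\psi_{(s,0)}+\psi_{(s,1)}$ would take the same value at $\xi_1$ and at $1/2$. By (\ref{e_psisum}), every $p_s$ would then be a zero of
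\[
M(z)=h(\xi_1)-h(\xi_1*z)+\lambda\max\{z-\xi_1,0\}.
\]
We have $M(z)<0$ for $0<z\le\xi_1$. On $[\xi_1,1/2]$ the function $M$ is strictly convex, and $M(\xi_1)\le0$. So $M$ has at most one zero in $(0,1/2]$, which is a contradiction. This proves the claim.

By Lemma~\ref{l_tie}, the graph of $R_2$ has a point strictly below the supporting line of $R_1$ with slope $-\lambda$. The function $R_1$ coincides with that line on $[D(\xi_1),D(\xi_2)]$, and $D(\xi_1)<D(\xi_2)$. Since $R_2$ is convex and is at most $R_1$ at both endpoints, it lies strictly below the line at every interior point.
\end{IEEEproof}

Corollary~\ref{c_revealed} and Theorem~\ref{t_gain} together cover all symmetric binary sources.

\begin{theorem}\label{t_class}
For a symmetric binary source with Hamming distortion, the following statements are equivalent:
\begin{enumerate}
\item $R_\infty(D)=R_1(D)$ for all $D$;
\item $R_2(D)=R_1(D)$ for all $D$;
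\item the nonzero crossover probabilities are all equal.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The first statement implies the second because $R_\infty\le R_2\le R_1$. The second implies the third by Theorem~\ref{t_gain}. The third implies the first by Corollary~\ref{c_revealed}.
\end{IEEEproof}

For example, interaction is useless when the side information is the output of a BSC or of a binary erasure channel. It is useful for every symmetric channel that produces both errors and erasures.

\section{Conclusion and Future Work}\label{s_concl}

We showed that the Wyner--Ziv code for the DSBS with Hamming distortion remains optimal when the terminals may interact without limit. Among symmetric binary sources, this property holds exactly when the side information has a single nonzero crossover probability. In all other cases one feedback message already lowers the sum rate.

We have not computed $R_\infty$ in the cases where interaction helps. For biased sources, the distortions above $D_\zeta$ remain to be treated. Symmetric sources on larger alphabets are also open, as is Gaussian side information about a bit, where the discrete reliabilities that produce our tie are absent.

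\appendices

\section{Proof of Lemma~\ref{l_single}}\label{a_single}

Let $U_i=(T,X^{i-1},Y_{i+1}^n)$. Then
\begin{eqnarray}
H(T)&=&\sum_jH(A_j|A^{j-1},B^j)+\sum_jH(B_j|B^{j-1},A^{j-1})\nonumber\\
&\stackrel{(a)}{\ge}&I(T;X^n|Y^n)+I(T;Y^n|X^n)\nonumber\\
&\stackrel{(b)}{=}&\sum_i\big[H(X_i|Y_i)-H(X_i|T,X^{i-1},Y^n)\big]+\sum_i\big[H(Y_i|X_i)-H(Y_i|T,Y_{i+1}^n,X^n)\big]\nonumber\\
&\stackrel{(c)}{\ge}&\sum_i\big[I(U_i;X_i|Y_i)+I(U_i;Y_i|X_i)\big].
\end{eqnarray}
For (a), expand $I(T;X^n|Y^n)$ message by message. The terms of the messages $B_j$ vanish, and the term of $A_j$ is at most $H(A_j|A^{j-1},B^j)$. The other mutual information is treated in the same way. Equality (b) holds because the source is memoryless, and (c) holds because conditioning reduces entropy.

By (\ref{e_chain}), we can write $P(\tau|x^n,y^n)=f_\tau(x^n)g_\tau(y^n)$. Hence
\begin{equation}\label{e_factor}
P(\tau,x^n,y^n)=P(x_i,y_i)\Big[f_\tau(x^n)\prod_{l>i}P(x_l,y_l)\Big]\Big[g_\tau(y^n)\prod_{l<i}P(x_l,y_l)\Big].
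\end{equation}
Fix the value of $U_i$. The first bracket then depends only on $(x_i,x_{i+1}^n)$, and the second depends only on $(y^{i-1},y_i)$. Summing over $x_{i+1}^n$ and $y^{i-1}$ shows that $U_i$ is rectangular for $(X_i,Y_i)$. Summing over $x_{i+1}^n$ alone shows that $X_i-(U_i,Y_i)-Y^{i-1}$ is a Markov chain. Since $\hat X_i$ is formed from $(U_i,Y_i,Y^{i-1})$, its probability of error is at least that of the best guess of $X_i$ from $(U_i,Y_i)$.

Finally, choose $i$ uniformly and independently of everything else, and let $(X,Y)=(X_i,Y_i)$ and $U=(i,U_i)$. This $U$ is rectangular, and $C(U)$ and $\Delta(U)$ are the averages over $i$ of the quantities bounded above. \hfill\IEEEQED

\section{Proof of Lemma~\ref{l_ent}}\label{a_ent}

Put $z=qf_1/F$. Then $\Ent_q(f)=F\,d(z\|q)$, where $d$ is the binary divergence. Write $q=\sin^2\varphi_0$ and $z=\sin^2\varphi_1$, with both angles in $[0,\pi/2]$. Since $f_1=Fz/q$ and $f_0=F\bar z/\bar q$,
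\[
q\bar q\,\big(\sqrt{f_0}-\sqrt{f_1}\big)^2=F\big(\sqrt{q\bar z}-\sqrt{\bar qz}\big)^2=F\sin^2(\varphi_1-\varphi_0).
\]
By Jensen's inequality,
\[
d(z\|q)\ge-2\log\big(\sqrt{zq}+\sqrt{\bar z\bar q}\big)=-\log\cos^2(\varphi_1-\varphi_0)\ge\sin^2(\varphi_1-\varphi_0).
\]
This proves (\ref{e_ent1}).

If $q\le z\le1/2$, then $\varphi_0\le\varphi_1\le\pi/4$, and
\begin{eqnarray}
d(z\|q)&=&\int_q^z\frac{z-v}{v\bar v}\,dv
\ \stackrel{(a)}{=}\ 4\int_{\varphi_0}^{\varphi_1}\sin(\varphi_1-\varphi)\,\frac{\sin(\varphi_1+\varphi)}{\sin2\varphi}\,d\varphi\nonumber\\
&\stackrel{(b)}{\ge}&4\big(1-\cos(\varphi_1-\varphi_0)\big)\ \ge\ 2\sin^2(\varphi_1-\varphi_0).
\end{eqnarray}
Equality (a) is the substitution $v=\sin^2\varphi$. Inequality (b) holds because $2\varphi\le\varphi_1+\varphi\le\pi/2$. This proves (\ref{e_ent3}).

For (\ref{e_ent2}) we may assume that $f_0\ne f_1$. The second derivative of $v\log v$ is $1/v$, so Taylor's formula gives
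\[
\Ent_q(f)=\int_0^\infty\frac{\kappa(v)}{v}\,dv,\qquad
\kappa(v)=\bar q\,(f_0-v)_++q\,(f_1-v)_+-(F-v)_+.
\]
The graph of $\kappa$ is a triangle whose base has endpoints $f_0$ and $f_1$, and whose apex lies above $F$. Its area is $q\bar q(f_0-f_1)^2/2$. Its centroid has abscissa $(f_0+f_1+F)/3\le2(f_0+f_1)/3$. Jensen's inequality for the convex function $1/v$ now gives (\ref{e_ent2}). \hfill\IEEEQED

\end{document}
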